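\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\scrG}{\mathscr{G}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
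\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Law}{Law}
\allowdisplaybreaks

\begin{document}
\title[Sharp Tanaka--Meyer formulas]{Sharp Tanaka--Meyer formulas for $p$-Brownian motion and the Leibenson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the radial part of $p$-Brownian motion, and of the Leibenson process associated with $\partial_tu=\Delta_pu^m$ on $\R^d$, for all parameters for which the Barenblatt solution exists, including fast diffusion. It is an explicit transform of a stationary Pearson diffusion. The Tanaka--Meyer formula that Braun proved for $m(p-1)>1$ and $p>(d+1)/d$ holds if and only if $p>(d+1)/d$. At $p=(d+1)/d$, a nontrivial local time at the starting point appears in every dimension. Below this exponent the radial process is not a semimartingale. It obeys a renormalized formula if $p>(d+2)/(d+1)$ and has infinite quadratic variation otherwise. We also characterize weak existence and uniqueness for the underlying McKean--Vlasov SDE, and we find the tails of exit times from centered balls up to constant factors.
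\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Aims}
We study the distance from a fixed center of the diffusion attached to the Leibenson equation
\begin{equation}\label{Eq:PDE}
\partial_tu=\Delta_pu^m\quad\text{in }(0,\infty)\times\R^d,
\end{equation}
where $d\in\N$, $p>1$, and $m>0$. For $m=1$ this diffusion is the \emph{$p$-Brownian motion} of Barbu--Rehmeier--R\"ockner \cite{BRR}. In general it is the \emph{Leibenson process} of Barbu--Grube--Rehmeier--R\"ockner \cite{BGRR}. Braun \cite[Thm.~1.1]{Braun} recently proved that its distance from the starting point is an explicit semimartingale without local time, provided
\begin{equation}\label{Eq:Old}
m(p-1)>1\quad\text{and}\quad dp>d+1.
\end{equation}
Our only hypothesis will be
\begin{equation}\label{Eq:Range}
\beta:=p+d(m(p-1)-1)>0.
\end{equation}
This is exactly the range of existence of the Barenblatt fundamental solution, which prescribes the marginals of the process. In this range we obtain the following.
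\begin{itemize}
\item We decide, for every center, whether the radial process is a semimartingale, and we give its Tanaka--Meyer formula whenever it is.
\item We identify the path law of the centered radial process.
\item We decide when the McKean--Vlasov SDE has a weak solution and when this solution is unique in law.
\item We prove matching upper and lower bounds for the tails of exit times.
\end{itemize}

\subsection{Nonlinear Markov processes}
Following McKean \cite{McKean}, one attaches a process to a nonlinear parabolic equation by reading the equation as a Fokker--Planck equation and solving the corresponding McKean--Vlasov SDE; see Rehmeier--R\"ockner \cite{RR} for the general theory. For the Barenblatt solutions of \eqref{Eq:PDE}, weak solutions were constructed in \cite{BRR} when $m=1$ and $p>2$, and in \cite{BGRR} under \eqref{Eq:Old}. The regimes $m(p-1)\le1$ are explicitly postponed in \cite{BGRR}. The uniqueness result \cite[Thm.~2]{BGRR} requires $d\ge2$, $p>d/(d-1)$, and $m(p-1)>1$, as well as a further lower bound on $m$ if $p<2$.

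Other initial data are considered by Barbu--R\"ockner \cite{BR}, and other SDEs with Barenblatt marginals by Abedi--Bechtold--Rehmeier \cite{ABR}. We work with the SDE of \cite{BRR,BGRR,Braun} throughout.

\subsection{Bessel processes and skew products}
Our guide is the Bessel process. It is a semimartingale without local time at zero in dimensions larger than one, and it has a local time in dimension one. In dimensions between zero and one it is not a semimartingale, and its drift has to be read as a principal value; cf.~Revuz--Yor \cite[Ex.~XI.1.26]{RY}, Bertoin \cite{Bertoin}, and Mijatovi\'c--Urusov \cite{MU}. Cherny \cite{Cherny} showed that the Bessel SDE loses uniqueness when its solutions can change sign at zero. We adapt these ideas to the present setting.

We use two more classical devices. The first is Lamperti's correspondence \cite{Lamperti} between self-similar and stationary processes. The second is the skew product decomposition of rotationally invariant diffusions, together with the rapid spinning of their excursions from the origin, cf.~It\^o--McKean \cite[\S\S7.15--7.16]{IM}. Rapid spinning was used to prove uniqueness in law for another singular SDE by Georgiou--Mijatovi\'c--Wade \cite{GMW}.

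\subsection{Main results}
By translation invariance, we let all processes start at the origin. Set
\begin{equation}\label{Eq:Param}
q:=\frac p{p-1},\qquad \nu:=\frac dq,\qquad \delta:=q-d,\qquad \theta:=m-\frac1{p-1}.
\end{equation}
Let $w$ be the Barenblatt solution. On $\{w>0\}$, its diffusivity $m^{p-1}|\nabla w|^{p-2}w^{(m-1)(p-1)}$ at distance $r$ from the origin is
\begin{equation}\label{Eq:a}
a(t,r)=\frac{r^{2-q}\,(\ell(t)-\theta r^q)}{\beta qt},
\end{equation}
where $\ell(t)$ is an explicit multiple of $t^{q/\beta}$, cf.~\eqref{Eq:w}. Write $a_r:=\partial_ra$ and $\sgn y:=y/|y|$, with $\sgn0:=0$. The McKean--Vlasov SDE reads
\begin{equation}\label{Eq:SDE}
\begin{split}
\rmd X_t&=\sqrt{2a(t,|X_t|)}\dd W_t+a_r(t,|X_t|)\sgn X_t\dd t,\\
\Law X_t&=w(t,y)\dd y.
\end{split}
\end{equation}
Its coefficients may be very singular at the origin. We therefore call $X$ a \emph{Leibenson process} if it has these marginals and solves the SDE away from the origin, cf.~Definition~\ref{Def:Sol}. Such a process always exists, and every weak solution to \eqref{Eq:SDE} is one. The two notions agree if $dp>d+1$. We put
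\[
\rho_t:=|X_t|,\qquad B_t:=\int_0^t\sgn X_s\cdot\rmd W_s,\qquad b(t,r):=\frac{d-1}r\,a(t,r)+a_r(t,r).
\]
The process $B$ is a standard Brownian motion on $\R$.

\begin{theorem}[Tanaka--Meyer formula in the full range]\label{Th:Main}
Assume \eqref{Eq:Range} and let $X$ be any Leibenson process.
\begin{enumerate}
\item If $p>(d+1)/d$, then
\[
\rmd\rho_t=\sqrt{2a(t,\rho_t)}\dd B_t+b(t,\rho_t)\dd t.
\]
\item If $p=(d+1)/d$, then
\[
\rmd\rho_t=\sqrt{2a(t,\rho_t)}\dd B_t+b(t,\rho_t)\dd t+\rmd\Lambda_t.
\]
\item If $(d+2)/(d+1)<p<(d+1)/d$, then $\rho$ is not a semimartingale on any interval $[0,T]$, but uniformly on compact time intervals in probability,
\[
\rho_t=\int_0^t\sqrt{2a(s,\rho_s)}\dd B_s+\lim_{\eps\to0^+}\Big[\int_0^t1_{\{\rho_s>\eps\}}\,b(s,\rho_s)\dd s+\frac{\eps^{1-\delta}}\delta\,\Lambda_t\Big].
\]
\item If $p\le(d+2)/(d+1)$, then $\rho$ has infinite quadratic variation on every interval $[0,T]$, and $\int_0^Ta(s,\rho_s)\dd s=\infty$ a.s.
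\end{enumerate}
In \textnormal{(ii)} and \textnormal{(iii)}, $\Lambda$ is a continuous nondecreasing process which starts at zero and grows only when $X$ is at the origin. For every $t>0$ it satisfies $\Lambda_t>0$ a.s.~and $\EE[\Lambda_t]=c_0\,\ell(t)^{1-\nu}$, with $c_0$ from \eqref{Eq:pi}.
\end{theorem}

For $m(p-1)>1$, item (i) is \cite[Thm.~1.1]{Braun}. Thus the first condition in \eqref{Eq:Old} can be dropped from that theorem, while the second is necessary. The critical case includes planar $p$-Brownian motion with $p=3/2$.

Theorem~\ref{Th:Main} is the case $\alpha=1$ of Theorem~\ref{Th:Powers}, which treats all powers $\rho^\alpha$. In particular, $\rho^\delta$ obeys a Tanaka--Meyer formula with nontrivial local time even in case (iv). Centers other than the starting point are classified in Theorem~\ref{Th:Uncentered}.

The proofs rest on the fact that the radial dynamics can be solved.

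\begin{theorem}[Law of the radial process]\label{Th:Law}
Assume \eqref{Eq:Range} and let $X$ be any Leibenson process. Then
\[
\rho_t^q=\ell(t)\,Z_{\log\ell(t)}\quad\text{for every }t>0,
\]
where $(Z_s)_{s\in\R}$ is the stationary Pearson diffusion
\begin{equation}\label{Eq:Pearson}
\rmd Z_s=\sqrt{2Z_s(1-\theta Z_s)}\dd\widehat B_s+\big[\nu-(1+\theta+\nu\theta)Z_s\big]\dd s.
\end{equation}
Moreover, $\rho$ is adapted to the completed filtration of $B$. If $\delta\le0$, then a.s.~$X$ never returns to the origin. If $\delta>0$, then a.s.~it returns at arbitrarily small times.
\end{theorem}

The process $Z$ is a Jacobi diffusion if $m(p-1)>1$, a Cox--Ingersoll--Ross diffusion if $m(p-1)=1$, and a Fisher--Snedecor diffusion if $m(p-1)<1$; cf.~Forman--S{\o}rensen \cite{FS} for this family. Adding a description of the angular part leads to the next result.

\begin{theorem}[Well-posedness]\label{Th:Well}
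Assume \eqref{Eq:Range}.
\begin{enumerate}
\item A Leibenson process exists. Its law is unique if and only if $d\ge2$.
\item A weak solution to \eqref{Eq:SDE} exists if and only if $dp>d+1$ or $(d,p)=(1,2)$.
\item If a weak solution exists, its law is unique if and only if $d\ge2$ or $p=2$.
\end{enumerate}
\end{theorem}

\subsection{Estimates for the radial process}
Let $\tau_R:=\inf\{t:\rho_t\ge R\}$. Under \eqref{Eq:Old}, Braun \cite[\S3.6]{Braun} proved $\PP[\tau_R>t]\lesssim R^d\,t^{-d/\beta}$ and deduced $\EE[\tau_R^\alpha]\asymp_\alpha R^{\alpha\beta}$ for $0<\alpha<d/\beta$. The true decay is exponential in $t^{q/\beta}$.

\begin{theorem}[Sharp survival probability]\label{Th:Exit}
Assume \eqref{Eq:Range}. Let $j$ be the first positive zero of the Bessel function $J_{\nu-1}$, and set
\[
\lambda:=\frac{j^2}4,\qquad\kappa:=\frac\lambda3+\frac{\nu(\nu+1)}6.
\]
Then for every Leibenson process and all $R,t>0$ such that $T:=\ell(t)/R^q\ge1$,
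\[
\PP[\tau_R>t]\asymp T^{\theta\kappa}\,\rme^{-\lambda T},
\]
with constants depending only on $d$, $p$, and $m$. Moreover, $\EE[\tau_R^\alpha]=R^{\alpha\beta}\,\EE[\tau_1^\alpha]<\infty$ for every $\alpha>0$.
\end{theorem}

\subsection{Outlook}
Our results are Euclidean. We do not address the construction on Riemannian manifolds proposed in \cite[\S1.6]{Braun}, for which \eqref{Eq:Pearson} provides an explicit flat model. We also leave open whether the whole vector $X$, and not only its length, is a functional of the driving noise from time zero on.

\section{Preliminaries}

From now on we assume \eqref{Eq:Range} and use the notation \eqref{Eq:Param}. Note that $\beta=p(1+\nu\theta)$. The exponent $\delta$ decreases in $p$. It equals $1$ at $p=(d+1)/d$ and $2$ at $p=(d+2)/(d+1)$.

Constants implicit in $\lesssim$ and $\asymp$ may depend on $d$, $p$, $m$, and on fixed auxiliary exponents and functions. Further dependencies are shown by subscripts. We abbreviate uniform convergence on compact time intervals in probability by \emph{ucp}.

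\subsection{Barenblatt solution}
Let $e_\theta(z):=(1-\theta z)_+^{1/\theta}$ if $\theta\ne0$, and $e_0(z):=\rme^{-z}$. On the interval $I:=\{z>0:\theta z<1\}$ we consider the probability measure
\begin{equation}\label{Eq:pi}
\pi(\rmd z):=c_0\,z^{\nu-1}e_\theta(z)\dd z.
\end{equation}
The normalizing constant $c_0$ exists precisely when $1+\nu\theta>0$, that is, under \eqref{Eq:Range}. In this case $\pi$ has finite moments of all small positive orders. Let $\omega_{d-1}$ be the area of the unit sphere, with $\omega_0=2$, and let $c_1:=qc_0/\omega_{d-1}$. The Barenblatt solution \cite{Barenblatt} is
\begin{equation}\label{Eq:w}
w(t,y):=c_1\,\ell(t)^{-\nu}\,e_\theta\Big(\frac{|y|^q}{\ell(t)}\Big),\qquad\ell(t):=\big[\beta\,(mq\,c_1^\theta)^{p-1}\,t\big]^{q/\beta}.
\end{equation}
For $\theta>0$ this is the function used in \cite{BGRR,Braun}. Under $w(t,y)\dd y$, the variable $|y|^q/\ell(t)$ has law $\pi$.

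On $\{w>0\}$ we have $\nabla w=-q|y|^{q-2}y\,w/(\ell-\theta|y|^q)$. This gives \eqref{Eq:a} as well as
\begin{equation}\label{Eq:Flux}
a\,\nabla w=-\frac y{\beta t}\,w.
\end{equation}
Since $w(t,y)=t^{-d/\beta}w(1,t^{-1/\beta}y)$, it follows that $\partial_tw=\Div(a\nabla w)=\Delta_pw^m$.

Define $\sfL_tf:=\Div(a(t,|\cdot|)\nabla f)$. All coefficients are set to zero at the origin and outside $\{w>0\}$. A process with marginals $w$ spends no time in these sets, so we ignore them in formulas for the coefficients. By \eqref{Eq:a}, for $\alpha>0$ the function $\sfL_t|\cdot|^\alpha$ is given at distance $r$ by
\begin{equation}\label{Eq:balpha}
b_\alpha(t,r):=\frac\alpha{\beta qt}\big[(\alpha-\delta)\,\ell(t)\,r^{\alpha-q}-\theta(\alpha+d)\,r^\alpha\big].
\end{equation}
In particular, $b_1=b$. We also record
\begin{equation}\label{Eq:ar}
a_r(t,r)=\frac{(2-q)\,\ell(t)\,r^{1-q}-2\theta r}{\beta qt}.
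\end{equation}
Put $k_\alpha(t,r):=(\ell(t)\,r^{\alpha-q}+r^\alpha)/t$. If $|\nabla f|\lesssim r^{\alpha-1}$ and $|\nabla^2f|\lesssim r^{\alpha-2}$ off the origin, then
\begin{equation}\label{Eq:k}
|\sfL_tf|\lesssim k_\alpha,\qquad a\,|\nabla f|^2\lesssim k_{2\alpha}.
\end{equation}

\begin{lemma}[Integrability]\label{Le:Int}
Let $\alpha,K,T>0$. Then
\[
\int_0^T\!\!\int_{\R^d}\frac{1\wedge|y|^\alpha}t\,w(t,y)\dd y\dd t<\infty.
\]
If moreover $\alpha>\delta$, then
\[
\int_0^T\!\!\int_{\{|y|\le K\}}k_\alpha(t,|y|)\,w(t,y)\dd y\dd t<\infty.
\]
\end{lemma}

\begin{proof}
For small $\eta\in(0,\alpha)$, the integral of $|y|^\eta$ against $w(t,\cdot)$ is a finite multiple of $t^{\eta/\beta}$. This proves the first claim. It also controls $k_\alpha$ on $\{r^q>\ell(t)\}$, where $k_\alpha\le2r^\alpha/t$. On the complement we have $k_\alpha\le2\ell(t)r^{\alpha-q}/t$, and
\[
\int_{\{|y|^q\le\ell(t)\}}\ell(t)\,|y|^{\alpha-q}\,w(t,y)\dd y=\ell(t)^{\alpha/q}\int_{I\cap(0,1]}z^{\alpha/q-1}\,\pi(\rmd z)\lesssim t^{\alpha/\beta},
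\]
because $\alpha>\delta$ means $\alpha/q+\nu>1$.
\end{proof}

\subsection{Associated McKean--Vlasov SDE}
We work on filtered probability spaces $(\Omega,\scrF,\scrF_\bullet,\PP)$ satisfying the usual conditions.

\begin{definition}[Solutions]\label{Def:Sol}
Let $W$ be an $\scrF_\bullet$-Brownian motion on $\R^d$. Let $X$ be a continuous adapted process with $X_0=0$ and $\Law X_t=w(t,y)\dd y$ for every $t>0$, and put $\rho:=|X|$.
\begin{enumerate}
\item We call $X$ a \emph{weak solution} if $\int_0^t(a+|a_r|)(s,\rho_s)\dd s<\infty$ a.s.~for every $t$ and \eqref{Eq:SDE} holds.
\item We call $X$ a \emph{Leibenson process} if for every $f\in C_c^\infty(\R^d\setminus\{0\})$,
\begin{equation}\label{Eq:Ito}
f(X_t)=\int_0^t\sqrt{2a(s,\rho_s)}\,\nabla f(X_s)\cdot\rmd W_s+\int_0^t\sfL_sf(X_s)\dd s.
\end{equation}
\end{enumerate}
\end{definition}

The integrals in \eqref{Eq:Ito} exist since $X$ avoids the support of $f$ at small times. By stopping, \eqref{Eq:Ito} extends to all smooth $f$ that vanish near the origin. By It\^o's formula, weak solutions are Leibenson processes. In \cite{BGRR,Braun} the integral in (i) is required to have finite expectation. Under \eqref{Eq:Old} this is automatic by Lemma~\ref{Le:Int} and the compact support of $w(t,\cdot)$.

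As in \cite{BRR,BGRR}, existence will come from a superposition principle. We use the following version by Bogachev--R\"ockner--Shaposhnikov \cite[Thm.~1.1]{BRS}.

\begin{theorem}[Superposition principle]\label{Th:BRS}
Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\R^d$ solving the Fokker--Planck equation of the operator $\Sigma:\nabla^2+V\cdot\nabla$. Assume $\Sigma$ is symmetric and nonnegative definite, $\Sigma$ and $V$ are Borel and $\mu_t\dd t$-integrable on bounded subsets of $[0,T]\times\R^d$, and
\[
\int_0^T\!\!\int_{\R^d}\frac{\|\Sigma(t,y)\|+|V(t,y)\cdot y|}{(1+|y|)^2}\,\mu_t(\rmd y)\dd t<\infty.
\]
Then the martingale problem for this operator on $C_c^\infty(\R^d)$ has a solution with continuous paths and marginals $\mu_t$.
\end{theorem}

To apply it for all $p$, we flatten the singularity by a change of coordinates.

\begin{proposition}[Existence]\label{Pr:Exist}
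A Leibenson process exists. If $\delta<1$ or $(d,p)=(1,2)$, a weak solution exists.
\end{proposition}

\begin{proof}
Let $\alpha:=1$ if $\delta<1$ or $(d,p)=(1,2)$, and $\alpha:=q$ otherwise. Thus $\alpha>\delta$ unless $(d,p)=(1,2)$, and always $2\alpha>\delta$. The map $\Phi(y):=|y|^{\alpha-1}y$ is a homeomorphism of $\R^d$ of class $C^1$ and a smooth diffeomorphism off the origin. Let $\mu_t$ be the image of $w(t,y)\dd y$ under $\Phi$, let $\mu_0$ be the Dirac mass at $0$, and define
\[
\Sigma(t,\Phi(y)):=a(t,|y|)\,D\Phi(y)\,D\Phi(y)^{\top},\qquad V(t,\Phi(y)):=\sfL_t\Phi(y).
\]
By \eqref{Eq:k}, $\|\Sigma\|\lesssim k_{2\alpha}(t,|y|)$ and $|V|\lesssim k_\alpha(t,|y|)$. If $(d,p)=(1,2)$, then \eqref{Eq:ar} gives the better bound $|V|\lesssim|y|/t$. For $|y|\ge1$, the quotient in Theorem~\ref{Th:BRS}, evaluated at $\Phi(y)$, is $\lesssim_T1/t$. Hence Lemma~\ref{Le:Int} yields all the integrability hypotheses.

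Let $F\in C_c^\infty(\R^d)$ and $f:=F\circ\Phi$. Self-similarity of $w$, \eqref{Eq:Flux}, and integration by parts on $\{w>0\}\cap\{|y|>\eps\}$ give, as $\eps\to0^+$,
\[
\frac{\rmd}{\rmd t}\int f\,w\dd y=-\int a\,\nabla w\cdot\nabla f\dd y=\int w\,\sfL_tf\dd y=\int\big[\Sigma:\nabla^2F+V\cdot\nabla F\big]\dd\mu_t.
\]
Indeed, $aw$ vanishes at the free boundary, and the boundary term at $|y|=\eps$ is $O(\eps^{\alpha-\delta})$. If $(d,p)=(1,2)$, then $a$, $w$, and $f$ extend smoothly across the origin and no ball has to be removed.

Apply Theorem~\ref{Th:BRS} on consecutive unit intervals and concatenate the solutions by conditioning on the positions at integer times. We obtain a solution $Y$ of the martingale problem on $\R_+$. Set $X:=\Phi^{-1}(Y)$. On an extension of the probability space there is a Brownian motion $W$ with $\rmd Y=\sqrt{2a}\,D\Phi(X)\dd W+\sfL_t\Phi(X)\dd t$, cf.~\cite[Prop.~5.4.6]{KS}. For $\alpha=1$ this is \eqref{Eq:SDE}. In general, It\^o's formula for $f\circ\Phi^{-1}$, where $f\in C_c^\infty(\R^d\setminus\{0\})$, gives \eqref{Eq:Ito}.
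\end{proof}

\subsection{Pearson diffusion}\label{Sub:Pearson}
We collect the standard facts on \eqref{Eq:Pearson}, regarded as an SDE on $\overline I$, that we will need. Its drift is affine, and its diffusion coefficient is locally $1/2$-H\"older with at most linear growth. It therefore has pathwise unique strong solutions, and solutions driven by the same noise preserve their order \cite[Thms.~IX.3.5, IX.3.7]{RY}.

Its speed measure is a multiple of $\pi$, and its scale density is $[z^\nu(1-\theta z)\,e_\theta(z)]^{-1}$. By \eqref{Eq:Range}, the latter is not integrable at the right endpoint of $I$, which is thus inaccessible. The endpoint $0$ is inaccessible if $\nu\ge1$, i.e.~$\delta\le0$. If $\nu<1$, it is accessible and instantaneously reflecting. Hence the diffusion is positive recurrent, and its semigroup satisfies $P_sF(z)\to\int F\dd\pi$ as $s\to\infty$ for every $z\in I$ and every bounded continuous $F$ \cite[Ch.~23]{Kallenberg}. The semigroup is symmetric with respect to $\pi$ \cite[\S4.11]{IM}, so the stationary process is invariant under time reversal.

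\section{Radial process and Tanaka--Meyer decomposition}

Let $X$ be an arbitrary Leibenson process. By Fubini's theorem, a.s.~we have $\rho_s>0$ for a.e.~$s$. Hence $B$ is a Brownian motion by L\'evy's characterization. Inside time integrals we often omit the arguments $(s,\rho_s)$.

\subsection{It\^o formula for homogeneous functions}
Since $\rho$ has locally bounded paths, Lemma~\ref{Le:Int} shows that a.s., for every $t>0$,
\begin{equation}\label{Eq:as}
\int_0^t\frac{\rho_s^\alpha}s\dd s<\infty\quad\text{if }\alpha>0,\qquad\int_0^tk_\alpha\dd s<\infty\quad\text{if }\alpha>\max\{\delta,0\}.
\end{equation}

\begin{lemma}[It\^o formula across the origin]\label{Le:Hom}
Let $f$ be smooth off the origin and positively homogeneous of degree $\alpha>\max\{\delta,0\}$. Then \eqref{Eq:Ito} holds. In particular, $X$ is a weak solution if $\delta<1$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, zero near $0$, and equal to $1$ on $[1,\infty)$. Then \eqref{Eq:Ito} holds for $f_\eps:=\chi(|\cdot|/\eps)\,f$. We have $|f-f_\eps|\lesssim\eps^\alpha$, and by \eqref{Eq:k}, uniformly in $\eps$,
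\[
|\sfL_t(f-f_\eps)|\lesssim k_\alpha\,1_{\{r\le\eps\}},\qquad a\,|\nabla(f-f_\eps)|^2\lesssim k_{2\alpha}\,1_{\{r\le\eps\}}.
\]
By \eqref{Eq:as} and dominated convergence, all terms converge ucp as $\eps\to0^+$. For the last claim, take the coordinate functions and note that $a\lesssim k_2$ and $|a_r|\lesssim k_1$.
\end{proof}

\subsection{Law of the centered radial process}

\begin{proof}[Proof of Theorem~\ref{Th:Law}]
Since $q>\delta$, Lemma~\ref{Le:Hom} applies to $|\cdot|^q$. With \eqref{Eq:a} and \eqref{Eq:balpha} it gives
\begin{equation}\label{Eq:rhoq}
\rmd\rho_t^q=\sqrt{\frac{2q}{\beta t}\,\rho_t^q\,\big(\ell(t)-\theta\rho_t^q\big)}\dd B_t+\frac q{\beta t}\big[\nu\,\ell(t)-\theta(\nu+1)\,\rho_t^q\big]\dd t.
\end{equation}
Let $s:=\log\ell(t)$, so that $\rmd s=q\dd t/(\beta t)$. Then $\rmd\widehat B_s:=\sqrt{q/(\beta t)}\dd B_t$ defines Brownian increments indexed by $s\in\R$. By the product rule, $Z_s:=\rme^{-s}\rho_t^q$ solves \eqref{Eq:Pearson}. Each $Z_s$ has law $\pi$, and by continuity $Z$ takes values in $\overline I$. Uniqueness for \eqref{Eq:Pearson} shows that $Z$ is the stationary diffusion.

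To prove adaptedness, fix $z_0\in I$. Let $Z^u$ be the strong solution to \eqref{Eq:Pearson} driven by $\widehat B$ that starts from $z_0$ at time $u$. The order of $Z$ and $Z^u$ is decided at time $u$. Hence, for $F:=\arctan$ and $s>u$,
\[
\EE\big|F(Z_s)-F(Z^u_s)\big|=\int_I\big|P_{s-u}F(z)-P_{s-u}F(z_0)\big|\,\pi(\rmd z).
\]
This tends to zero as $u\to-\infty$. So $Z_s$ is a.s.~a function of the increments of $\widehat B$ before time $s$, as claimed.

The assertion for $\delta\le0$ follows from \S\ref{Sub:Pearson}. The one for $\delta>0$ is contained in Proposition~\ref{Pr:Local} below, whose proof does not use it.
\end{proof}

Stationarity of $Z$ means that $\rho$ is self-similar: for every $c>0$,
\begin{equation}\label{Eq:Scaling}
\Law(\rho_{ct})_{t\ge0}=\Law(c^{1/\beta}\rho_t)_{t\ge0}.
\end{equation}

\subsection{Local time at the starting point}
Fix a smooth convex function $g$ on $\R_+$ that vanishes near $0$ and has $g'=1$ on $[1,\infty)$. Let $g_\eps:=\eps\,g(\cdot/\eps)$. Then $g_\eps$ is $1$-Lipschitz, $g_\eps''$ is a probability density, and
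\begin{equation}\label{Eq:g}
|g_\eps(n)-n|\le\eps,\qquad|g_\eps'(n)-1|\le1_{\{n\le\eps\}},\qquad g_\eps''(n)\lesssim n^{-1}\,1_{\{n\le\eps\}}.
\end{equation}

Assume $\delta>0$. The singular term of \eqref{Eq:balpha} vanishes for $\alpha=\delta$, leaving $b_\delta(t,r)=-\delta\theta r^\delta/(\beta t)$. By \eqref{Eq:as} we may therefore define the continuous processes
\begin{equation}\label{Eq:Lambda}
N_t:=\rho_t^\delta,\qquad M_t:=\int_0^t\delta\rho_s^{\delta-1}\sqrt{2a}\dd B_s,\qquad\Lambda_t:=N_t-M_t-\int_0^tb_\delta\dd s.
\end{equation}

\begin{proposition}[Nontriviality of local time]\label{Pr:Local}
Let $\delta>0$.
\begin{enumerate}
\item The process $\Lambda$ is nondecreasing, and $\rmd\Lambda$ is carried by $\{t:\rho_t=0\}$.
\item For every $t>0$, we have $\EE[\Lambda_t]=c_0\,\ell(t)^{1-\nu}$.
\item Almost surely, $\Lambda_t>0$ for every $t>0$.
\item Almost surely, for every $t>0$ there is $u\in(0,t)$ with $\int_u^t\rho_s^{-d}\dd s=\infty$.
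\end{enumerate}
\end{proposition}

\begin{proof}
Consider the nondecreasing processes
\[
\Lambda^\eps_t:=\delta^2\int_0^tg_\eps''(N_s)\,\rho_s^{2\delta-2}\,a\dd s.
\]
Applying \eqref{Eq:Ito} to $g_\eps(|\cdot|^\delta)$ yields
\[
\Lambda_t^\eps-\Lambda_t=g_\eps(N_t)-N_t-\int_0^t\big[g_\eps'(N_s)-1\big]\,(\rmd M_s+b_\delta\dd s).
\]
By \eqref{Eq:g}, Doob's inequality, Lemma~\ref{Le:Int}, and dominated convergence,
\[
\lim_{\eps\to0^+}\EE\Big[\sup_{s\le t}|\Lambda^\eps_s-\Lambda_s|\Big]=0.
\]
Along a subsequence the convergence is a.s.~locally uniform. Since $\Lambda^\eps$ grows only when $N\le\eps$, this proves (i).

For (ii), use polar coordinates, insert \eqref{Eq:a} and \eqref{Eq:w}, and substitute $n=r^\delta$. With $z:=n^{q/\delta}/\ell(s)$ we get
\[
\EE[\Lambda^\eps_t]=\frac{\delta c_0}\beta\int_0^t\!\!\int_0^\eps g_\eps''(n)\,\ell(s)^{1-\nu}\,(1-\theta z)\,e_\theta(z)\dd n\,\frac{\rmd s}s.
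\]
If $\theta\ge-1$, then $(1-\theta z)\,e_\theta(z)\le1$. If $\theta<-1$, then for bounded $n$,
\begin{equation}\label{Eq:Dom}
\ell(s)^{1-\nu}\,(1-\theta z)\,e_\theta(z)\lesssim\ell(s)^{1-\nu}+\ell(s)^{-\nu-1/\theta},
\end{equation}
and both exponents are positive by $\delta>0$ and \eqref{Eq:Range}. In either case dominated convergence applies. Since $\ell(s)^{1-\nu}$ is a multiple of $s^{\delta/\beta}$, we obtain
\[
\EE[\Lambda_t]=\frac{\delta c_0}\beta\int_0^t\ell(s)^{1-\nu}\,\frac{\rmd s}s=c_0\,\ell(t)^{1-\nu}.
\]

For (iii), note that $a(ct,c^{1/\beta}r)=c^{2/\beta-1}a(t,r)$. By \eqref{Eq:Scaling}, $\Lambda^{\eps'}_{ct}$ with $\eps':=c^{\delta/\beta}\eps$ has the law of $c^{\delta/\beta}\Lambda_t^\eps$. Hence $\Lambda_{ct}$ has the law of $c^{\delta/\beta}\Lambda_t$. So $\PP[\Lambda_t>0]$ does not depend on $t$, and it is positive by (ii). By monotonicity, it equals the probability that $\Lambda_t>0$ for all $t>0$. Since $\rho$ is adapted to the completed filtration of $B$, Blumenthal's zero-one law shows that this probability is one.

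Finally, \eqref{Eq:a} and \eqref{Eq:g} give, for $0<u<t$ and $\eps\le1$,
\[
\Lambda_t^\eps-\Lambda_u^\eps\lesssim_{u,t}\int_u^t\rho_s^{-d}\,1_{\{N_s\le\eps\}}\dd s.
\]
Thus $\Lambda_t=\Lambda_u$ whenever $\int_u^t\rho_s^{-d}\dd s$ is finite. By (iii) and continuity of $\Lambda$, this equality fails for small $u$. This proves (iv).
\end{proof}

\subsection{Centered case, arbitrary dimension}
Our negative results use the following observation.

\begin{lemma}[Necessary condition]\label{Le:Nec}
Let $f$ be continuous on $\R^d$ and smooth on an open set $D\subset\R^d\setminus\{0\}$. If $f(X)$ is a semimartingale on $[0,T]$, then
\[
\int_0^T1_D(X_s)\,|\sfL_sf(X_s)|\dd s<\infty\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Let $D'$ be open and relatively compact in $D$, and choose $\tilde f\in C_c^\infty(D)$ equal to $f$ on $D'$. The continuous semimartingale $(f-\tilde f)(X)$ vanishes on the open set of times at which $X\in D'$. Its quadratic variation is locally constant there. Hence so are its local martingale part and its finite variation part. By \eqref{Eq:Ito} for $\tilde f$, the integral $\int_0^T1_{D'}(X_s)\,|\sfL_sf(X_s)|\dd s$ is thus at most the total variation of the finite variation part of $f(X)$. Let $D'$ increase to $D$.
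\end{proof}

We say a process has \emph{infinite quadratic variation} on $[0,T]$ if its sums of squared increments tend to infinity in probability along every sequence of deterministic partitions with vanishing mesh.

\begin{theorem}[Tanaka--Meyer formula for all powers]\label{Th:Powers}
Let $\alpha,T>0$. The process $\rho^\alpha$ is a semimartingale on $[0,T]$ if and only if $\alpha\ge\delta$. If $\alpha>\delta/2$, then
\[
\rho_t^\alpha=\int_0^t\alpha\rho_s^{\alpha-1}\sqrt{2a}\dd B_s+C_t,
\]
where, with the limit taken ucp,
\[
C_t=\begin{cases}
\displaystyle\int_0^tb_\alpha\dd s&\text{if }\alpha>\delta,\\[2ex]
\displaystyle\int_0^tb_\alpha\dd s+\Lambda_t&\text{if }\alpha=\delta,\\[2ex]
\displaystyle\lim_{\eps\to0^+}\Big[\int_0^t1_{\{\rho_s>\eps\}}\,b_\alpha\dd s+\frac\alpha\delta\,\eps^{\alpha-\delta}\Lambda_t\Big]&\text{if }\alpha<\delta.
\end{cases}
\]
If $\alpha\le\delta/2$, then $\int_0^T\rho_s^{2\alpha-2}a\dd s=\infty$ a.s., and $\rho^\alpha$ has infinite quadratic variation on $[0,T]$.
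\end{theorem}

\begin{proof}
The formula for $\alpha>\delta$ is Lemma~\ref{Le:Hom}. The one for $\alpha=\delta$ is \eqref{Eq:Lambda}, and it is a semimartingale decomposition by Proposition~\ref{Pr:Local}. From now on let $\alpha<\delta$.

\emph{Step} 1. \emph{Failure of the semimartingale property.} Let $0<u<T$. For $s\in[u,T]$ and all sufficiently small $r$, \eqref{Eq:balpha} gives $|b_\alpha(s,r)|\gtrsim_{u,T}r^{\alpha-q}\ge r^{-d}$. Proposition~\ref{Pr:Local}(iv) yields $\int_0^T|b_\alpha|\dd s=\infty$ a.s. By Lemma~\ref{Le:Nec}, $\rho^\alpha$ is not a semimartingale on $[0,T]$.

\emph{Step} 2. \emph{The case $\alpha>\delta/2$.} Let $h_\eps(n):=n^{\alpha/\delta}$ for $n\ge\eps^\delta$, and extend $h_\eps$ by its tangent line to the left of $\eps^\delta$. Since $h_\eps'$ is Lipschitz, It\^o's formula applies to $h_\eps(N)$, by the It\^o--Tanaka and occupation time formulas \cite[\S VI.1]{RY}. As $\rmd\Lambda$ is carried by $\{N=0\}$,
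\begin{align*}
h_\eps(N_t)-h_\eps(0)&=\int_0^th_\eps'(N_s)\dd M_s+\int_0^t1_{\{\rho_s>\eps\}}\,b_\alpha\dd s\\
&\qquad+\frac\alpha\delta\,\eps^{\alpha-\delta}\Lambda_t+\frac\alpha\delta\,\eps^{\alpha-\delta}\int_0^t1_{\{\rho_s\le\eps\}}\,b_\delta\dd s.
\end{align*}
The left-hand side differs from $\rho_t^\alpha$ by at most $2\eps^\alpha$. The last term is bounded by a multiple of $\int_0^t1_{\{\rho_s\le\eps\}}\,\rho_s^\alpha\dd s/s$. Moreover, $0\le h_\eps'(n)\le(\alpha/\delta)\,n^{\alpha/\delta-1}$, with equality on the right for $n\ge\eps^\delta$. So the stochastic integral differs from the one in the statement by a local martingale whose quadratic variation is $\lesssim\int_0^t1_{\{\rho_s\le\eps\}}\,k_{2\alpha}\dd s$. Since $2\alpha>\delta$, all these errors vanish ucp by \eqref{Eq:as}.

\emph{Step} 3. \emph{The case $\alpha\le\delta/2$.} For $s\in[u,T]$ and small $r$ we now have $r^{2\alpha-2}a(s,r)\gtrsim_{u,T}r^{2\alpha-q}\ge r^{-d}$. Hence the stated integral diverges by Proposition~\ref{Pr:Local}(iv). The sums of squared increments of $\rho^\alpha$ dominate those of $g_\eps(\rho^\alpha)$. By \eqref{Eq:Ito}, the latter converge in probability to
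\[
2\alpha^2\int_0^Tg_\eps'(\rho_s^\alpha)^2\,\rho_s^{2\alpha-2}\,a\dd s.
\]
By Fatou's lemma, this tends to infinity a.s.~as $\eps\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Main}]
The four cases correspond to $\delta<1$, $\delta=1$, $1<\delta<2$, and $\delta\ge2$. Apply Theorem~\ref{Th:Powers} with $\alpha=1$, and Proposition~\ref{Pr:Local}.
\end{proof}

\subsection{Angular part and well-posedness}
Let $\Theta_t:=\sgn X_t$, and define the angular clock
\[
A(u,t):=\int_u^t\frac{a(s,\rho_s)}{\rho_s^2}\dd s=\frac1{q^2}\int_{\log\ell(u)}^{\log\ell(t)}\frac{1-\theta Z_s}{Z_s}\dd s\in[0,\infty].
\]
For $d\ge2$, let $(Q_v)_{v\ge0}$ be the semigroup generated by the Laplacian of the unit sphere, and let $Q_\infty$ denote averaging over the sphere.

\begin{proposition}[Skew product]\label{Pr:Skew}
Let $d\ge2$. Conditionally on $B$, the process $(\Theta_t)_{t>0}$ has the finite-dimensional distributions of the Markov process with uniform marginals and transition operators $Q_{A(u,t)}$. In particular, the law of $X$ is uniquely determined and invariant under rotations.
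\end{proposition}

\begin{proof}
\emph{Step} 1. We claim that a.s., $A(\zeta,t)=\infty$ whenever $0<\zeta<t$, $\rho_\zeta=0$, and $\rho>0$ on $(\zeta,t]$. From any rational time until the next zero of $Z$, It\^o's formula gives
\[
\rmd\log Z_s=\sqrt{2\,\frac{1-\theta Z_s}{Z_s}}\dd\widehat B_s+\Big[(\nu-1)\,\frac{1-\theta Z_s}{Z_s}-1-\theta\Big]\dd s.
\]
If this zero occurred at a finite time and $(1-\theta Z)/Z$ were integrable up to it, then $\log Z$ would have a finite limit there, which is absurd. So the integral diverges at the right endpoint of every bounded excursion interval of $Z$. By time reversal it also diverges at every left endpoint, which proves the claim. In addition, $A(u,t)\to\infty$ a.s.~as $u\to0^+$, by the ergodic theorem for the positive stationary process $(1-\theta Z)/Z$.

\emph{Step} 2. Let $\scrG_u:=\scrF_u\vee\sigma(B)$. By Theorem~\ref{Th:Law}, the whole path of $\rho$ is $\scrG_u$-measurable. Let $\varphi$ be a spherical harmonic with eigenvalue $-\gamma<0$, extended homogeneously with degree zero. We claim that for $0<u<t$,
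\begin{equation}\label{Eq:Angle}
\EE\big[\varphi(\Theta_t)\mid\scrG_u\big]=\rme^{-\gamma A(u,t)}\,\varphi(\Theta_u).
\end{equation}
Take $\chi\in C_c^\infty((0,\infty))$ equal to $1$ near $[1/n,n]$. For $v\in[u,t]$ put
\[
J_v:=\int_u^v\exp\Big[\gamma\int_u^s\chi(\rho_{s'})\,\frac{a(s',\rho_{s'})}{\rho_{s'}^2}\dd s'\Big]\,\chi(\rho_s)\sqrt{2a}\,\nabla\varphi(X_s)\cdot\rmd W_s.
\]
The integrand is bounded, and $[J,B]=0$ because $\nabla\varphi(y)\cdot y=0$. Every bounded $\sigma(B)$-measurable variable $\xi$ is a constant plus a stochastic integral with respect to $B$. Hence $\EE[\xi\,\xi'J_t]=0$ for every bounded $\scrF_u$-measurable $\xi'$, and so $\EE[J_t\mid\scrG_u]=0$.

Off the origin we have $\sfL_s\varphi=-\gamma a\varphi/r^2$. Apply \eqref{Eq:Ito} to $\chi(|\cdot|)\,\varphi$ and use the product rule. On the $\scrG_u$-measurable event that $1/n\le\rho\le n$ throughout $[u,t]$, this gives
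\[
J_t=\rme^{\gamma A(u,t)}\,\varphi(\Theta_t)-\varphi(\Theta_u).
\]
Letting $n\to\infty$ proves \eqref{Eq:Angle} on the event that $\rho$ has no zero in $[u,t]$.

On the complementary event, let $\zeta$ be the last zero in $[u,t]$. Then $\zeta<t$ a.s., and the right-hand side of \eqref{Eq:Angle} vanishes by Step 1. For rational $v\in(u,t)$, the case just treated and the tower property give
\[
\big|\EE[\varphi(\Theta_t)\mid\scrG_u]\big|\le\|\varphi\|_\infty\,\rme^{-\gamma A(v,t)}\quad\text{on }\{\zeta<v\}.
\]
As $v$ decreases to $\zeta$, the bound tends to zero by Step 1. This proves \eqref{Eq:Angle}.

\emph{Step} 3. By density of spherical harmonics, $\EE[\varphi(\Theta_t)\mid\scrG_u]=Q_{A(u,t)}\varphi(\Theta_u)$ for every continuous $\varphi$. Conditioning \eqref{Eq:Angle} on $B$ and letting $u\to0^+$ shows that $\Theta_t$ is uniform given $B$. This proves the first assertion. The second follows because $A$ is a functional of $\rho$, whose law is given by Theorem~\ref{Th:Law}.
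\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:Well}]
Both existence statements are Proposition~\ref{Pr:Exist}. In the remaining range of (ii) we have $\delta\ge1$ and $q\ne2$. By \eqref{Eq:ar}, $|a_r(s,r)|\gtrsim_{u,t}r^{1-q}\ge r^{-d}$ for $s\in[u,t]$ and small $r$. Proposition~\ref{Pr:Local}(iv) gives $\int_0^t|a_r|\dd s=\infty$ a.s.~for every Leibenson process. So there is no weak solution.

Uniqueness for $d\ge2$ is Proposition~\ref{Pr:Skew}. If $(d,p)=(1,2)$, every weak solution satisfies
\[
\rmd X_t=\sqrt{\frac{(\ell(t)-\theta X_t^2)_+}{\beta t}}\dd W_t-\frac{\theta X_t}{\beta t}\dd t.
\]
The Yamada--Watanabe theorem applies on $[u,\infty)$ for every $u>0$. Since the law of $X_u$ is prescribed, the law of $X$ is unique.

It remains to show nonuniqueness for $d=1$. Given a Leibenson process $X$, enlarge $\scrF_0$ by an independent symmetric sign $\xi$. Let $S$ be either identically $\infty$ or the first zero of $\rho$ after time $1$. The latter is a.s.~finite by \S\ref{Sub:Pearson}, as $\nu=1/q<1$. Put $\xi_t:=\xi$ for $t\le S$ and $\xi_t:=-\xi$ for $t>S$. The process $X'_t:=\xi_t\rho_t$ is continuous, and it has marginals $w$ by symmetry. Applying \eqref{Eq:Ito} to the functions $f(\pm|\cdot|)$ before and after $S$ shows that $X'$ is a Leibenson process driven by $\int\xi_s\dd B_s$. For the first choice of $S$ it never changes sign, while for the second it a.s.~does. If $p>2$, then $\delta<1$, and both processes are weak solutions by Lemma~\ref{Le:Hom}.
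\end{proof}

\subsection{Uncentered case}
Fix $o\ne0$. Let $r^o:=|\cdot-o|$, and let $B^o:=\int\sgn(X_s-o)\cdot\rmd W_s$, which is again a Brownian motion. Under \eqref{Eq:Old}, item (i) below is due to Braun \cite[\S\S3.3--3.4]{Braun}.

\begin{theorem}[Tanaka--Meyer formula for uncentered radial process]\label{Th:Uncentered}\hfill
\begin{enumerate}
\item Let $dp>d+1$ or $(d,p)=(1,2)$, and let $X$ be a weak solution. Then
\[
\rmd r^o(X_t)=\sqrt{2a(t,\rho_t)}\dd B_t^o+\sfL_tr^o(X_t)\dd t+\rmd L_t^o,
\]
where $\sfL_tr^o$ is computed off $o$. If $d\ge2$, then $L^o=0$. If $d=1$, then $L^o$ is the local time of $X$ at $o$, and $\EE[L_t^o]=2\int_0^ta(s,|o|)\,w(s,o)\dd s$.
\item For all other $(d,p)$ and every Leibenson process $X$, the process $r^o(X)$ is not a semimartingale on any interval $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the situation of (i), It\^o's formula gives
\[
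\rmd g_\eps(r^o(X_t))=g_\eps'(r^o(X_t))\big[\sqrt{2a}\dd B_t^o+\sfL_tr^o(X_t)\dd t\big]+g_\eps''(r^o(X_t))\,a\dd t.
\]
Note that $|\sfL_tr^o|\le(d-1)\,a/r^o+|a_r|$. Let $D$ be the ball of radius $|o|/2$ around $o$.

Let $d\ge2$. Then $\int_u^t1_D(X_s)\,a/r^o(X_s)\dd s$ has finite expectation for every $u>0$, since $aw$ is bounded on $[u,t]\times D$ and $1/r^o$ is locally integrable. As $X$ avoids $D$ at small times, $\int_0^ta/r^o(X_s)\dd s$ is a.s.~finite. The claim follows from \eqref{Eq:g} and dominated convergence.

For $d=1$, the decomposition is Tanaka's formula. On $(0,t]\times D$ we have $a+|a_r|\lesssim_{o,t}1/s$, so $\int_0^t1_D(X_s)\,(a+|a_r|)\dd s$ has finite expectation by Lemma~\ref{Le:Int}. As in Proposition~\ref{Pr:Local}, it follows that $\int_0^tg_\eps''(r^o(X_s))\,a\dd s\to L_t^o$ in $L^1$. The expectations converge to the stated integral, since $aw$ is dominated on $(0,t]\times D$ as in \eqref{Eq:Dom} and the line preceding it.

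In the situation of (ii) we have $\delta\ge1$ and $q\ne2$. For a unit vector $e$, define the double cone $\Gamma_e:=\{y:|y\cdot e|\ge|y|/\sqrt d\}$. First take $e:=\nabla r^o(0)$. In
\[
\sfL_sr^o(y)=a\,\Delta r^o(y)+a_r\sgn y\cdot\nabla r^o(y),
\]
the first summand is $O(|y|^{2-q})$ near the origin. By \eqref{Eq:ar}, for $s\in[u,T]$ and small $y\in\Gamma_e$ we thus have $|\sfL_sr^o(y)|\gtrsim_{o,u,T}|y|^{1-q}\ge|y|^{-d}$. If $r^o(X)$ were a semimartingale on $[0,T]$, Lemma~\ref{Le:Nec} would give
\[
\int_u^T1_{\Gamma_e}(X_s)\,\rho_s^{-d}\dd s<\infty\quad\text{a.s.~for every }u\in(0,T).
\]
This would then hold for every unit vector $e$, trivially if $d=1$ and by Proposition~\ref{Pr:Skew} if $d\ge2$. The $d$ cones of an orthonormal basis cover $\R^d$, so this contradicts Proposition~\ref{Pr:Local}(iv).
\end{proof}

\begin{remark}[Comparison with Euclidean Brownian motion]
The case $p=2$, $m=1$ satisfies \eqref{Eq:Range}, with $a=1$ and $\ell(t)=4t$. It is critical exactly if $d=1$. Then $c_0=1/\Gamma(1/2)$, and Theorem~\ref{Th:Main}(ii) is Tanaka's formula for $\sqrt2\,W$. For $d\ge2$ the critical case behaves differently. By Theorem~\ref{Th:Uncentered}, the starting point is then the only center whose radial process is a semimartingale.
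\end{remark}

\subsection{Application to exit times}
In the clock $\ell$, the process $\rho^q$ is a perturbation of a rescaled squared Bessel process. The perturbation decays like the reciprocal of time. It therefore preserves the exponential rate of survival but contributes a power, which we compute with an explicit corrector.

\begin{proof}[Proof of Theorem~\ref{Th:Exit}]
By \eqref{Eq:Scaling}, $\tau_R$ has the law of $R^\beta\tau_1$. It thus suffices to prove the tail estimate for $R=1$. Set $H_T:=T\,Z_{\log T}$, so that $H_{\ell(t)}=\rho_t^q$. Then $\sigma:=\ell(\tau_1)$ is the first time at which $H$ reaches $1$. By \eqref{Eq:rhoq}, the generator of $H$ at time $T$ is $\sfG-(\theta/T)\,\sfK$, where
\[
\sfG:=h\,\partial_h^2+\nu\,\partial_h,\qquad\sfK:=h^2\,\partial_h^2+(\nu+1)\,h\,\partial_h.
\]

\emph{Step} 1. We claim $\PP[\sigma>T]>0$ for every $T>0$. Since $\sigma>0$ a.s., there is $S\in(0,T)$ with $\PP[\sigma>S]>0$. On this event, a.s.~$z:=Z_{\log S}$ lies in $I$ and $Sz<1$. The curve $s\mapsto Sz\,\rme^{-s}$, $s\in[\log S,\log T]$, runs in $I$, where the coefficients of \eqref{Eq:Pearson} are smooth and nondegenerate. By the Markov property and the support theorem for nondegenerate diffusions, $Z$ stays in any given tube around this curve with positive conditional probability. For a thin tube this forces $H<1$ on $[S,T]$.

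\emph{Step} 2. The entire function
\[
\phi(h):=\sum_{n\ge0}\frac{(-\lambda h)^n}{n!\,\Gamma(n+\nu)}=(\lambda h)^{(1-\nu)/2}\,J_{\nu-1}(j\sqrt h)
\]
solves $\sfG\phi=-\lambda\phi$. Its first positive zero is $1$ and is simple, so $\phi\asymp1-h$ on $[0,1]$. The differential equation gives
\begin{align*}
\sfK\phi&=h\phi'-\lambda h\phi,&(\sfG+\lambda)(h\phi)&=2h\phi'+\nu\phi,\\
(\sfG+\lambda)(h\phi')&=-\lambda\phi,&(\sfG+\lambda)(h^2\phi')&=(2-\nu)\,h\phi'-3\lambda h\phi.
\end{align*}
Consequently, the function
\[
\psi:=\frac{\nu+1}6\,h\phi+\frac{h^2-h}3\,\phi'
\]
satisfies $\psi(1)=0$ and $(\sfG+\lambda)\psi=\sfK\phi+\kappa\phi$. For large $T$ define
\begin{align*}
v(T,h)&:=\phi(h)+\frac\theta T\,\psi(h)+\frac{\theta^2\,(\sfK\psi)(1)}{2T(T-\theta)}\,(1-h)^2,\\
E(T,h)&:=\Big[\partial_T+\sfG+\lambda-\frac\theta T\,(\sfK+\kappa)\Big]v(T,h).
\end{align*}
The terms of order $1$ and $1/T$ in $E$ cancel, so $E(T,\cdot)=O(T^{-2})$ in $C^1([0,1])$. At $h=1$, the first two summands of $v$ contribute $-\theta^2(\sfK\psi)(1)/T^2$ to $E$, and the third contributes the opposite amount. Thus $E(T,1)=0$. Hence there is $T_0\ge1$ such that for $T\ge T_0$ and $h\in[0,1]$,
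\begin{equation}\label{Eq:v}
v(T,h)\asymp1-h,\qquad|E(T,h)|\lesssim T^{-2}\,v(T,h),\qquad\nu-\frac{\theta(\nu+1)h}T\ge\frac\nu2.
\end{equation}

\emph{Step} 3. For $T\ge T_0$ put
\[
F(T):=\rme^{\lambda T}\,T^{-\theta\kappa}\,\EE\big[v(T,H_T)\,1_{\{\sigma>T\}}\big].
\]
Since $v(\cdot,1)=0$, It\^o's formula stopped at $\sigma$ shows that $F$ is locally absolutely continuous, with
\[
F'(T)=\rme^{\lambda T}\,T^{-\theta\kappa}\,\EE\big[E(T,H_T)\,1_{\{\sigma>T\}}\big].
\]
By \eqref{Eq:v}, $|F'|\lesssim T^{-2}F$, and $F(T_0)>0$ by Step 1. Gronwall's inequality gives $F\asymp1$, that is,
\[
\EE\big[(1-H_T)\,1_{\{\sigma>T\}}\big]\asymp T^{\theta\kappa}\,\rme^{-\lambda T}.
\]
The left-hand side is at most $\PP[\sigma>T]$, which proves the lower bound. By \eqref{Eq:v}, the drift of $H$ between $T_0$ and $\sigma$ is at least $\nu/2$. Optional stopping therefore yields
\begin{align*}
\frac\nu2\,\PP[\sigma>T+1]&\le\EE\big[(H_{\sigma\wedge(T+1)}-H_T)\,1_{\{\sigma>T\}}\big]\\
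&\le\EE\big[(1-H_T)\,1_{\{\sigma>T\}}\big],
\end{align*}
which proves the upper bound. The remaining range $1\le T\le T_0+1$ is covered by Step 1.
\end{proof}

\end{document}
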